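\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\Ht{\widetilde{H}}
\def\Hb{\overline{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title{Normal approximation of nonlinear Hawkes processes without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

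\begin{abstract}
We study stationary excitatory Hawkes processes whose link function may be arbitrarily steep and whose kernel is only assumed to be $O(t^{-1-a})$, $0<a<1/2$, so that neither contraction nor short memory is available. We prove that their fluctuations are Gaussian for every baseline outside a closed set of Hausdorff dimension at most $1-2a$. Off this set we obtain Gaussian concentration, a functional central limit theorem, and Wasserstein bounds for the compound process, of order $T^{-1/2}$ under centering by the compensator and $T^{-a}\log^2T$ under deterministic centering. Both exponents are optimal, and the exceptional set can be nonempty. The proof rests on a fluctuation--response theorem: H\"older continuity of order larger than $1-2a$ of the mean rate at a single baseline implies Lipschitz continuity and Gaussian concentration at all nearby baselines.
\end{abstract}

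\noindent{\bf Key words:} nonlinear Hawkes processes; normal approximation; Stein method; long memory; concentration.\\
{\em Mathematics Subject Classification (2020):} 60G55, 60F05, 60E15, 60H07.

\section{Introduction}

The Malliavin--Stein method was brought to point processes with a stochastic intensity by Torrisi \cite{Torrisi}, by means of the Poisson imbedding of \cite{BM}. Its main application is the Hawkes process $H$, whose stationary version has the intensity
\begin{equation}\label{eq:lambda}
\lambda_t=h\left(\mu+\int_{(-\infty,t)}\phi(t-s)\,H(ds)\right),
\end{equation}
with baseline $\mu$, kernel $\phi$ and link function $h$. Write $H_T:=H((0,T])$ and let $m$ be the mean rate. For the linear process ($h(x)=x$) started from an empty past, with $\|\phi\|_1<1$ and $\int_0^\infty t\phi(t)dt<\infty$, Khabou, Privault and R\'eveillac \cite{KPR} extended the results of \cite{HHKR} to obtain
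\begin{equation}\label{eq:KPR}
d_W\left(\frac{H_T-\int_0^T\lambda_tdt}{\sqrt T},\mathcal N(0,m)\right)\le\frac{C}{\sqrt T},
\end{equation}
along with versions for compound processes and for deterministic centering.

\medskip

For nonlinear links, the Gaussian limit theorems that we know of rely on one of two hypotheses. The first is the contraction condition of \cite{BM},
\begin{equation}\label{eq:contraction}
\Lip(h)\,\|\phi\|_1<1,
\end{equation}
under which the effect of an added point is dominated by a subcritical branching process. It underlies the central limit theorem of Zhu \cite{Zhu}, its recent extension to all integrable kernels by Cheng and Wang \cite{CW}, and the nonlinear versions of \eqref{eq:KPR} in \cite{CMR,Massat}. The second hypothesis is short memory, which means at least $\int_0^\infty t\phi(t)dt<\infty$. The process then forgets its past completely at random times. This gives the stability theorem of Karabash \cite{Karabash} and, under higher moments, the central limit theorems of Raad \cite{Raad}.

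Neither hypothesis holds for a steep sigmoid link combined with a kernel of order $t^{-1-a}$, where $a>0$ is small. For such a model it was not known whether $\Var(H_T)$ grows linearly. One cannot expect regular behavior for all parameters, since the analogous discrete chains can undergo phase transitions \cite{BK,BHS}.

\medskip

In this paper we show that, for excitatory processes, Gaussian behavior holds without either hypothesis for all but a thin set of baselines. We take $h$ nondecreasing and $0\le\phi(t)\le c_\phi(1+t)^{-1-a}$, with $0<a<1/2$ and $c_\phi$ arbitrary, and we regard the mean rate as a function $m(\mu)$. Theorem~\ref{th:criterion} provides $c_0>0$ such that the condition
\begin{equation}\label{eq:intro}
\limsup_{\delta\downarrow0}\frac{m(\mu+\delta)-m(\mu-\delta)}{\delta^{1-2a}}<c_0
\end{equation}
implies that $m$ is Lipschitz near $\mu$ and that the counts satisfy a Gaussian concentration bound. The converse holds when $h(\mu)>0$. Since $m$ is monotone, \eqref{eq:intro} can fail only on a set of Hausdorff dimension at most $1-2a$, and this set is closed, see Theorem~\ref{th:size}. At all other baselines, Theorem~\ref{th:clt} gives a functional central limit theorem, the bound \eqref{eq:KPR} for the compound process, and a bound with the optimal exponent under deterministic centering. Proposition~\ref{prop:example} shows that an exceptional set is needed for every $a<1/2$.

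\medskip

The exponent $1-2a$ arises as follows. A past whose density is too high by $\rho$ acts on the future through a signal of size $\rho t^{-a}$. The part of this signal above a level $\delta$ has an $L^2$ norm of order $\rho/\delta^{1-2a}$, and can be removed at this cost in total variation. The remainder has less effect than raising the baseline by $\delta$. We turn this observation into an inequality between exponential moments at two scales (Lemma~\ref{lem:renorm}), and then iterate it.

Several ingredients have precedents. Hellinger distances were applied to long memory chains in \cite{JO}, and the use of entropy and coupling to prove concentration goes back to Marton \cite{Marton}. The result closest to Theorem~\ref{th:criterion} is that of Gallo and Takahashi \cite{GT}, who showed that uniqueness for an attractive chain is equivalent to concentration at an exponential rate. That statement concerns deviations of order $T$, whereas we need deviations of order $\sqrt T$. Gaussian concentration under summability conditions on the dependence is studied in \cite{CGT}. The passage from a local smallness criterion to a dimension bound follows the pattern of partial regularity theory \cite{CKN}.

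\medskip

Section~\ref{sec:prelim} recalls the tools and constructs the processes. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. The appendix lists the facts from Stein's method that we use.

\section{Notations and preliminaries}\label{sec:prelim}

We write $|A|$ for the Lebesgue measure of $A\subset\R$. Point processes are viewed as counting measures, so that $Y\le Y'$ means that each point of $Y$ is a point of $Y'$, and $Y_t:=Y((0,t])$. The letter $C$ denotes a constant whose value may vary.

We use the Wasserstein distance $d_W$, the total variation distance $d_{TV}\le1$, the relative entropy $\Ent$, and $d_{\rm Hel}^2(Q,P):=\int(\sqrt{dQ}-\sqrt{dP})^2$. Recall that
\begin{equation}\label{eq:distances}
d_{TV}\le d_{\rm Hel},\qquad d_{\rm Hel}^2\le2d_{TV},\qquad d_{\rm Hel}^2(Q,P)\le\Ent(Q|P),
\end{equation}
and recall the entropy inequality
\begin{equation}\label{eq:entropy}
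\E_Q[F]\le\Ent(Q|P)+\log\E_P[e^F].
\end{equation}

\subsection{Stochastic analysis on the Poisson space}

Let $\nu$ be a probability measure on $\R\setminus\{0\}$. Let $N$ be a Poisson measure on $\R\times\R_+\times\R$ with intensity $dt\,d\theta\,\nu(dx)$, and let $\widetilde N$ be the compensated measure. We denote by $D_{(t,\theta,x)}F$ the change in a functional $F$ when the atom $(t,\theta,x)$ is added to $N$. If $\mathcal Z$ is predictable, and if $F$, $\int|\mathcal Z|dN$ and $\int|\mathcal Z|\,dt\,d\theta\,d\nu$ are square integrable, the Mecke formula \cite[Theorem~4.1]{LP} gives
\begin{equation}\label{eq:IBP}
\E\left[F\int\mathcal Z\,d\widetilde N\right]=\E\left[\int\mathcal Z_{(t,\theta,x)}D_{(t,\theta,x)}F\,dt\,d\theta\,\nu(dx)\right].
\end{equation}
By the Harris inequality \cite[Theorem~20.4]{LP}, square integrable increasing functionals of $N$ have nonnegative covariances. In particular they form an associated family. If $(U_i)$ and $(V_j)$ are finitely many such functionals and $F,G$ are Lipschitz, then
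\begin{equation}\label{eq:Newman}
|\Cov(F(U),G(V))|\le\sum_{i,j}\Lip_i(F)\Lip_j(G)\Cov(U_i,V_j),
\end{equation}
where $\Lip_i$ is the Lipschitz constant in the $i$th variable, see \cite[Chapter~1]{BS}.

\subsection{The excitatory nonlinear Hawkes process}

The following is in force throughout.

\begin{assumption}\label{ass}
The kernel $\phi:\R_+\to\R_+$ is measurable, the link $h:\R\to\R_+$ is nondecreasing, and:
\begin{itemize}
\item[(i)] $\phi(t)\le\bar\phi(t):=c_\phi(1+t)^{-1-a}$ for some $c_\phi>0$ and $a\in(0,1/2)$;
\item[(ii)] $\sqrt h$ is $L_h$-Lipschitz for some $L_h>0$;
\item[(iii)] $h(x)\le c_h+\alpha x^+$ for some $c_h>0$ and $\alpha\ge0$ with $\alpha\|\phi\|_1<1$.
\end{itemize}
We set $b:=1-2a\in(0,1)$.
\end{assumption}

Condition (ii) holds for the logistic function, and for every Lipschitz link with $\inf h>0$. Condition (iii) only restricts the growth of $h$ at infinity, and it holds for all bounded links. The linear process with baseline $\mu>0$ is obtained with $h(x)=\max(x,\mu/2)$.

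Given a bounded measurable \emph{input} $f:\R_+\to\R$, let $K^f$ be the solution on $(0,\infty)$ of
\[
K^f(dt)=\int_{\R_+\times\R}\1_{\{\theta\le\lambda^f_t\}}N(dt,d\theta,dx),\qquad
\lambda^f_t=h\left(f(t)+\int_{(0,t)}\phi(t-s)K^f(ds)\right).
\]
It is constructed one point at a time. By (iii) it is dominated by a subcritical linear Hawkes process, so it does not explode. Induction over the points gives the comparison principle
\begin{equation}\label{eq:comparison}
f\le f'\quad\Longrightarrow\quad K^f\le K^{f'}.
\end{equation}
The memory at time $t$ of a point process $Y$ is the function
\[
\Phi_tY(u):=\int_{(-\infty,t]}\phi(t+u-s)\,Y(ds),\qquad u\ge0.
\]
If the mean measure of $Y$ has a bounded density, then $\Phi_tY$ is a.s.\ bounded and tends to $0$ at infinity, by (i).

\begin{definition}
A stationary Hawkes process with baseline $\mu\in\R$ is a stationary point process $Y$ with finite rate and intensity \eqref{eq:lambda}. Equivalently, given its restriction to $(-\infty,t]$, its future seen from $t$ has the law of $K^f$ with $f=\mu+\Phi_tY$.
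\end{definition}

We use the monotone construction of \cite{BM}. Start from the empty process. Repeatedly insert the current process into \eqref{eq:lambda}, and keep the atoms of $N$ with $\theta\le\lambda_t$. The iterates increase. For $\bar\mu\ge\mu^+$ they are dominated by the stationary linear Hawkes process $\Hb$, driven by $N$, with intensity
\[
\bar\lambda_t=c_h+\alpha\bar\mu+\alpha\int_{(-\infty,t)}\phi(t-s)\Hb(ds).
\]
Their limit $H^\mu\le\Hb$ is an ergodic stationary Hawkes process. It is an increasing functional of $N$, and it is nondecreasing in $\mu$. It is empty if and only if $h(\mu)=0$. We set
\[
m(\mu):=\E[H^\mu_1],\qquad\omega_\mu(\delta):=m(\mu+\delta)-m(\mu-\delta).
\]
When $\mu$ is understood, we write $H=H^\mu$, $m=m(\mu)$, $P$ for the law of $H$, and
\[
\Ht(A):=H(A)-m|A|,\qquad v(\ell):=\Var(H_\ell),\qquad\Lambda(\beta,A):=\log\E\big[e^{\beta\Ht(A)}\big].
\]
The compound Hawkes process is $S_T:=\sum_{i=1}^{H_T}X_i$, where the $X_i$ are the marks of the accepted atoms. They are i.i.d.\ with law $\nu$ and independent of $H$.

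Finally, let $Q$ be a law whose density with respect to $P$ is square integrable and increasing (resp.\ decreasing). By the Harris inequality, $Q$ is stochastically larger (resp.\ smaller) than $P$. Strassen's theorem \cite{Strassen} then provides $Y\sim Q$ and $Y'\sim P$ with $Y\ge Y'$ (resp.\ $Y\le Y'$). We call $(Y,Y')$ a \emph{monotone coupling}. It satisfies $\E[|Y-Y'|(A)]=|\E_Q[\Ht(A)]|$. If $\tau$ is uniform on $(0,L]$ and independent of $(Y,Y')$, Fubini's theorem gives
\begin{equation}\label{eq:shift}
\E\big[|Y-Y'|(\tau+A)\big]\le\frac{|A|}{L}\sup_{t\in\R}\big|\E_Q\big[\Ht((t,t+L])\big]\big|.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{A general criterion}

\begin{theorem}[Fluctuation and response]\label{th:criterion}
There exists $c_0>0$, depending only on $a$, $c_\phi$ and $L_h$, with the following property. For $\mu_0\in\R$, consider the statements:
\begin{itemize}
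\item[(i)] $\limsup_{\delta\downarrow0}\omega_{\mu_0}(\delta)/\delta^{1-2a}<c_0$.
\item[(ii)] The function $m$ is Lipschitz in a neighborhood of $\mu_0$.
\item[(iii)] There are $C,\bar\beta>0$ such that, at $\mu=\mu_0$,
\begin{equation}\label{eq:gaussian}
\Lambda(\beta,A)\le C\beta^2|A|\quad\text{for all }|\beta|\le\bar\beta\text{ and all bounded Borel sets }A.
\end{equation}
\item[(iv)] There are $C,\bar\beta>0$ and $q>2/(1+2a)$ such that, at $\mu=\mu_0$, we have $\Lambda(\beta,(0,T])\le C|\beta|^qT$ for all $|\beta|\le\bar\beta$ and $T>0$.
\end{itemize}
Then (i) $\Leftrightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). Under (i), the bound \eqref{eq:gaussian} holds uniformly for $\mu$ in a neighborhood of $\mu_0$. If $h(\mu_0)>0$, the four statements are equivalent.
\end{theorem}

We call a baseline \emph{critical} if (ii) fails there, and we denote by $\mathcal C$ the set of critical baselines.

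\begin{theorem}[Size of the critical set]\label{th:size}
The set $\mathcal C$ is closed, and its $(1-2a)$-dimensional Hausdorff measure is locally finite. In particular, its complement is open, dense and of full Lebesgue measure.
\end{theorem}

\begin{remark}
Under \eqref{eq:contraction}, taking expectations in \eqref{eq:lambda} gives $\omega_\mu(\delta)\le\Lip(h)(2\delta+\|\phi\|_1\omega_\mu(\delta))$, so $\mathcal C$ is empty. In general, Theorem~\ref{th:criterion} shows a gap in the possible behavior of $m$: at each point it is either locally Lipschitz or no better than $(1-2a)$-H\"older.
\end{remark}

\subsection{Quantitative limit theorems for compound Hawkes processes}

\begin{theorem}\label{th:clt}
Let $\mu\notin\mathcal C$ with $h(\mu)>0$, and assume that $\E[|X_1|^3]<\infty$.
\begin{itemize}
\item[(i)] The stationary Hawkes process with baseline $\mu$ is unique in law. The limit $\sigma^2:=\lim_{T\to\infty}v(T)/T$ exists and lies in $[m,\infty)$. The processes $((H_{tT}-mtT)/\sqrt T)_{t\in[0,1]}$ converge in law, in the Skorokhod space, to a Brownian motion with variance $\sigma^2$.
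\item[(ii)] With $\gamma^2:=m\E[X_1^2]$, we have
\[
d_W\left(\frac{S_T-\E[X_1]\int_0^T\lambda_tdt}{\sqrt T},\mathcal N(0,\gamma^2)\right)\le\frac C{\sqrt T},\qquad T>0.
\]
\item[(iii)] With $\zeta^2:=m\Var(X_1)+\sigma^2\E[X_1]^2$, we have
\[
d_W\left(\frac{S_T-m\E[X_1]T}{\sqrt T},\mathcal N(0,\zeta^2)\right)\le C\frac{\log^2T}{T^a},\qquad T\ge2.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The rate in (ii) is that of \cite{KPR}, and it is attained by the Poisson process. The exponent in (iii) is optimal too. Take $X_i=1$ and a linear process with $\phi=\bar\phi$. Its covariance density is at least $m\phi(|t|)$, so $\sigma^2-v(T)/T\ge2m\int_T^\infty\phi$. Testing against $\min(x^2,C^2\log^2T)$ and using \eqref{eq:gaussian} for the tails, we see that the distance in (iii) is at least of order $T^{-a}/\log T$. Stationarity matters here: an empty past creates a bias of order $T^{1-a}\gg\sqrt T$ even under \eqref{eq:contraction}, see \cite{CW}.
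\end{remark}

Critical baselines do occur, and both uniqueness and concentration can fail there.

\begin{prop}\label{prop:example}
Let $a\in(0,1/2)$, $h(x)=\min(x^+,1)^2$ and $\phi=\bar\phi$. If $c_\phi$ is large enough, then $m(0+)>m(0)=0$, so $0\in\mathcal C$. Moreover, there is a nonempty stationary Hawkes process $Y$ with baseline $0$ such that $\P(Y_T=0)\ge\exp(-CT^{1-2a})$ for all $T\ge1$.
\end{prop}

We do not know whether the dimension $1-2a$ in Theorem~\ref{th:size} is attained. The proofs use monotonicity throughout, and do not cover inhibition.

\section{Proofs}\label{sec:proofs}

\subsection{Technical lemmata}

We first show that any change of baseline eventually outweighs any initial condition. As in \cite{Karabash,Raad}, the idea is to wait for a time at which the memory is small.

\begin{lemma}\label{lem:overtake}
Let $f$ be bounded, with $\mu_1<\liminf_{t\to\infty}f(t)\le\limsup_{t\to\infty}f(t)<\mu_2$. Then a.s.\ $H^{\mu_1}\le K^f\le H^{\mu_2}$ after a finite time, and
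\[
\E\big[(H^{\mu_1}_\ell-K^f_\ell)^++(K^f_\ell-H^{\mu_2}_\ell)^+\big]=o(\ell),\qquad\ell\to\infty.
\]
\end{lemma}

\begin{proof}
Take $\bar\mu=\mu_2^+$, and choose $\delta>0$ such that $\mu_1+\delta\le f\le\mu_2-2\delta$ eventually. The process $\Delta:=(K^f-\Hb)^+$ has intensity
\[
(\lambda^f_t-\bar\lambda_t)^+\le\alpha(f(t)-\bar\mu)^++\alpha\int_{(0,t)}\phi(t-s)\Delta(ds).
\]
Hence $(1-\alpha\|\phi\|_1)\E[\Delta_T]\le\alpha\int_0^\infty(f-\bar\mu)^+<\infty$ for all $T$. Thus $\Delta$ has an integrable number of points, and $\Phi_n\Delta\le\delta$ for all large $n$.

Let $E_n:=\{\int_{(-\infty,n]}\bar\phi(n-s)\Hb(ds)\le\delta\}$. For large $R$, the contribution of $(-\infty,-R]$ to the integral in $E_0$ is at most $\delta$ with positive probability. Given the past at time $-R$, the process $\Hb$ has no point in $(-R,0]$ with positive probability. Therefore $\P(E_0)>0$, and by ergodicity infinitely many $E_n$ occur.

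If $n$ is large and $E_n$ occurs, the input of $K^f$ after time $n$ lies between $\mu_1+\delta$ and $\mu_2$. The input of $H^{\mu_1}$ is at most $\mu_1+\delta$, and that of $H^{\mu_2}$ is at least $\mu_2$. The first claim follows from \eqref{eq:comparison}. The second follows from the first, since $(\Hb_\ell+\Delta_\ell)/\ell$, $\ell\ge1$, is uniformly integrable.
\end{proof}

\begin{lemma}\label{lem:hellinger}
For bounded inputs $f,f'$ we have $d_{TV}(K^f_\ell,K^{f'}_\ell)\le L_h\|f-f'\|_{L^2(0,\ell)}$.
\end{lemma}

\begin{proof}
View the two intensities $\lambda,\lambda'$ as functions of one configuration $\{t_i\}\subset(0,\ell]$. The laws of the processes have densities $\prod_i\lambda_{t_i}e^{-\int_0^\ell\lambda}$ and $\prod_i\lambda'_{t_i}e^{-\int_0^\ell\lambda'}$. Their geometric mean is the density of the nonexplosive process with intensity $\sqrt{\lambda\lambda'}$, multiplied by $\exp(-\frac12\int_0^\ell(\sqrt\lambda-\sqrt{\lambda'})^2)$. This factor is at least $1-\frac12L_h^2\|f-f'\|^2_{L^2(0,\ell)}$. Hence $d_{\rm Hel}\le L_h\|f-f'\|_{L^2(0,\ell)}$, and we conclude by \eqref{eq:distances}.
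\end{proof}

The next definition describes the effect on the future of a past whose density is modified by at most $\rho$.

\begin{definition}\label{def:M}
A $\rho$-pair at $\mu$ is a pair $(Y,Y')$ of point processes on $(-\infty,0]$, independent of $N$, such that $Y'$ is distributed as $H^\mu$, either $Y\ge Y'$ a.s.\ or $Y\le Y'$ a.s., and $\E[|Y-Y'|(A)]\le\rho|A|$ for all Borel sets $A$.

We say that $\mathcal M(\rho,\ell;\eps,\eta)$ holds at $\mu$ if, for every $\rho$-pair, there is a random variable $V$ with
\[
d_{TV}\big(K_\ell^{\mu+\Phi_0Y},V\big)\le\eps\quad\text{and}\quad d_W(V,H^\mu_\ell)\le\eta\ell.
\]
\end{definition}

\begin{lemma}\label{lem:memory}
(i) There is $C_0=C_0(a,c_\phi,L_h)$ such that, for all $\mu$, all $\rho,\ell>0$ and all $\delta\ge0$, the property $\mathcal M(\rho,\ell;\eps,\eta)$ holds at $\mu$ with
\[
\eps=C_0\rho\min(\ell,\delta^{-2})^{b/2},\qquad\eta=\omega_\mu(\delta).
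\]
(ii) Let $m$ be continuous at $\mu_0$ and let $\rho,\eps,\eta>0$. There is a neighborhood $U$ of $\mu_0$ such that, for all large $\ell$, the property $\mathcal M(\rho,\ell;\eps,\eta)$ holds throughout $U$.
\end{lemma}

\begin{proof}
$(i)$ Write $Y=Y'\pm\Delta$ with $\Delta\ge0$, and set
\[
f:=\mu+\Phi_0Y',\qquad V:=K_\ell^{f\pm\min(\Phi_0\Delta,\delta)}.
\]
Then $V$ lies between $K^f_\ell$, which has the law of $H^\mu_\ell$, and $K^{f\pm\delta}_\ell$. Since $\Phi_0H^{\mu-\delta}\le\Phi_0H^\mu\le\Phi_0H^{\mu+\delta}$, the mean of $K_\ell^{f\pm\delta}$ lies between $m(\mu-\delta)\ell$ and $m(\mu+\delta)\ell$. Hence $d_W(V,H^\mu_\ell)\le\omega_\mu(\delta)\ell$.

Let $R:=\min(\ell,\delta^{-2})$. By Minkowski's inequality,
\begin{align*}
\E\big[\|\Phi_0\Delta\|_{L^2(0,R)}\big]&\le\rho\int_0^\infty\|\phi(s+\cdot)\|_{L^2(0,R)}ds\\
&\le c_\phi\rho\int_0^\infty\min\big(s^{-1/2-a},R^{1/2}s^{-1-a}\big)ds\le C\rho R^{b/2}.
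\end{align*}
If $R<\ell$, then $\delta=R^{-1/2}$, and Markov's inequality gives
\[
\P\Big(\sup_{u\ge R}\Phi_0\Delta(u)>\delta\Big)\le\frac\rho\delta\int_R^\infty\bar\phi(s)ds\le C\rho R^{b/2}.
\]
Outside this event, the inputs of $K^{\mu+\Phi_0Y}_\ell$ and $V$ agree on $[R,\ell]$. We conclude by applying Lemma~\ref{lem:hellinger} conditionally on $(Y,Y')$.

$(ii)$ Choose $\delta>0$ with $\omega_{\mu_0}(3\delta)\le\eta/2$, and let $U:=(\mu_0-\delta,\mu_0+\delta)$. For $\mu\in U$, the mean measure of $Y$ has density at most $m(\mu_0+\delta)+\rho$. By Markov's inequality there are $B$ and $R$, independent of $\mu$ and $Y$, such that $\Phi_0Y\le w:=\delta+B\1_{[0,R]}$ with probability at least $1-\eps$. Take $V:=K_\ell^{\mu+\min(\Phi_0Y,w)}$. Its input lies between the deterministic inputs $\mu_0-\delta$ and $\mu_0+\delta+w$. We apply Lemma~\ref{lem:overtake} to these two inputs, with $\mu_1=\mu_0-3\delta$ and $\mu_2=\mu_0+3\delta$. As $H^{\mu_1}\le H^\mu\le H^{\mu_2}$, we get $\E[|V-H^\mu_\ell|]\le\eta\ell/2+o(\ell)$, uniformly in $\mu$ and $Y$.
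\end{proof}

For $\beta>0$ we introduce
\[
p(\beta):=\max_\pm\sup_{L>0}\frac{\Lambda(\pm\beta,(0,L])}L,\qquad g(\beta):=\max_\pm\sup_A\frac{\Lambda(\pm\beta,A)}{|A|},
\]
where $A$ runs over the bounded Borel sets of positive measure. By Jensen's inequality $\Lambda\ge0$, and by convexity $p(\beta)/\beta$ and $g(\beta)/\beta$ are nondecreasing. By the Harris inequality, $\Lambda(\pm\beta,\cdot)$ is superadditive on disjoint sets. In particular it is monotone in $A$, and the suprema defining $p$ are limits as $L\to\infty$. For the same reason $v(\ell)/\ell$ tends to $\sigma^2:=\sup_{\ell>0}v(\ell)/\ell\in[0,\infty]$.

\begin{lemma}\label{lem:sets}
For each $\bar\mu\ge0$ there are $\bar\beta,\bar\rho>0$ such that, for $\mu\le\bar\mu$ and $0<\beta\le\bar\beta$, we have $g(\beta)\le\bar\rho\beta$ and
\begin{equation}\label{eq:sets}
g(\beta/2)\le2p(\beta)+\tfrac18g(\beta).
\end{equation}
\end{lemma}

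\begin{proof}
Clearly $\Lambda(-\beta,A)\le\beta m(\bar\mu)|A|$. By \cite{HO}, $\Hb$ is a Poisson cluster process. The size $\#\mathcal K$ of a cluster $\mathcal K$ is the total progeny of a subcritical Poisson Galton--Watson tree, so it has an exponential moment. For small $\beta>0$, therefore,
\[
\Lambda(\beta,A)\le(c_h+\alpha\bar\mu)\int_\R\E\big[e^{\beta\mathcal K(A-t)}-1\big]dt\le(c_h+\alpha\bar\mu)\beta|A|\,\E\big[\#\mathcal K\,e^{\beta\#\mathcal K}\big].
\]
This proves the first claim.

Let $A\subset(0,d]$, $n\ge1$ and $L:=4n|A|$. If $t_1,\dots,t_n$ are independent and uniform on $[0,L]$, then $\E[|(A+t_i)\cap(A+t_j)|]\le|A|^2/L$ for $i\ne j$. We can thus fix the $t_j$ so that the sets $A_j'':=(A+t_j)\cap\bigcup_{i<j}(A+t_i)$ satisfy $\sum_j|A_j''|\le n|A|/4$. The sets $A_j':=(A+t_j)\setminus A_j''$ are disjoint subsets of $(0,L+d]$. Stationarity, the Cauchy--Schwarz inequality and superadditivity yield
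\[
n\Lambda(\pm\beta/2,A)\le\frac12\sum_j\big(\Lambda(\pm\beta,A_j')+\Lambda(\pm\beta,A_j'')\big)\le\frac{L+d}2p(\beta)+\frac{n|A|}8g(\beta).
\]
Divide by $n|A|$ and let $n\to\infty$.
\end{proof}

The following inequality is the core of the paper. It bounds exponential moments at $\beta$ using information at the larger parameter $\kappa\beta$.

\begin{lemma}\label{lem:renorm}
Let $\kappa\ge2$ and $\beta,\ell>0$ satisfy $\kappa\beta\le\bar\beta$ and $\ell g(\kappa\beta)\le1$. If $\mathcal M(2/(\kappa\beta\ell),\ell;\eps,\eta)$ holds, then
\begin{equation}\label{eq:renorm}
p(\beta)\le8\beta^2\frac{v(\ell)}\ell+3\beta\eta+\frac{\eps+2e^{-\kappa/8}}\ell.
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign $\iota\in\{-1,1\}$ and $L=n\ell$ with $n\ge2$. Let $Q$ have a density with respect to $P$ proportional to $\exp(\iota\beta\Ht((\ell,L]))$. The density is monotone, so $A\mapsto\E_Q[\iota\Ht(A)]$ is a nonnegative measure. Set
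\[
x:=\frac{\Ent(Q|P)}L,\qquad\xi:=\frac{\E_Q[\iota\Ht((\ell,L])]}L.
\]
Then $\beta\xi-x=\Lambda(\iota\beta,(\ell,L])/L\ge0$. Since we may let $n\to\infty$, it suffices to bound $\beta\xi-x$ by the right-hand side of \eqref{eq:renorm}.

By \eqref{eq:entropy}, every interval $I$ of length at most $L$ satisfies $\kappa\beta\,\E_Q[\iota\Ht(I)]\le(x+1/\ell)L$. Taking $I=(\ell,L]$ gives $\kappa x\le\kappa\beta\xi\le x+1/\ell$, hence $x\le1/\ell$. Therefore
\begin{equation}\label{eq:density}
\E_Q[\iota\Ht(I)]\le\frac{2L}{\kappa\beta\ell}\quad\text{whenever }|I|\le L.
\end{equation}
Let $Z_t:=\iota\Ht((t,t+\ell])$, let $\tau$ be an independent uniform variable on $(0,L]$, and let $\pi_0$ be the law of $Z_\tau$ under $Q$. Each point of $(\ell,L]$ lies in $(\tau,\tau+\ell]$ with probability $\ell/L$, so
\begin{equation}\label{eq:mean}
\ell\xi\le\int z\,\pi_0(dz).
\end{equation}

\emph{Step 1: comparison with the stationary law.} Let $(Y,Y')$ be a monotone coupling of $Q$ and $P$, with $(Y,Y')$, $\tau$ and $N$ independent. Let $\pi_1$ be the law of $\iota(K_\ell^{\mu+\Phi_\tau Y}-m\ell)$.

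Denote by $\mathcal E(t)$ the relative entropy of the restrictions of $Q$ and $P$ to $(-\infty,t]$. It is nondecreasing, with values in $[0,xL]$. Consider the law which follows $Q$ until time $t$ and the Hawkes dynamics afterwards. By the chain rule, the entropy of $Q$ relative to this law on $(-\infty,t+\ell]$ equals $\mathcal E(t+\ell)-\mathcal E(t)$. By convexity and data processing,
\[
d_{\rm Hel}^2(\pi_0,\pi_1)\le\Ent(\pi_0|\pi_1)\le\frac1L\int_0^L\big(\mathcal E(t+\ell)-\mathcal E(t)\big)dt\le x\ell.
\]
By \eqref{eq:shift} and \eqref{eq:density}, the past of $(Y,Y')$ seen from $\tau$ is a $2/(\kappa\beta\ell)$-pair. Property $\mathcal M$ and \eqref{eq:distances} now provide a law $\pi$ such that
\begin{equation}\label{eq:pi}
d_{\rm Hel}^2(\pi_0,\pi)\le2x\ell+4\eps,\qquad d_W\big(\pi,\iota\Ht((0,\ell])\big)\le\eta\ell,
\end{equation}
where the last variable is taken under $P$.

\emph{Step 2: the tail.} Set $y:=1/(8\beta)$ and fix $t\in(0,\ell]$. Since $\ell g(\kappa\beta)\le1$, summing over the subsets $J$ of $\{0,\dots,n-1\}$ gives
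\[
\E\Big[e^{\kappa\beta\sum_{j<n}(Z_{t+j\ell}-y)^+}\Big]\le\sum_J\E\Big[e^{\kappa\beta\sum_{j\in J}(Z_{t+j\ell}-y)}\Big]\le\big(1+e^{1-\kappa/8}\big)^n.
\]
Applying \eqref{eq:entropy} and averaging over $t$, we obtain
\begin{equation}\label{eq:tail}
\int(z-y)^+\pi_0(dz)\le\frac{x\ell+e^{1-\kappa/8}}{\kappa\beta}.
\end{equation}

\emph{Step 3: the bounded part.} Let $\varphi(z):=\max(-y,\min(z,y))$. We have
\begin{align*}
\int\varphi\,d(\pi_0-\pi)&=\int\varphi\big(\sqrt{d\pi_0}-\sqrt{d\pi}\big)^2+2\int\varphi\sqrt{d\pi}\big(\sqrt{d\pi_0}-\sqrt{d\pi}\big)\\
&\le2y\,d_{\rm Hel}^2(\pi_0,\pi)+\frac1y\int\varphi^2d\pi.
\end{align*}
The function $\varphi+\varphi^2/y$ is $3$-Lipschitz, and is bounded above by $z+z^2/y$. As $\Ht((0,\ell])$ is centered under $P$, \eqref{eq:pi} gives
\begin{equation}\label{eq:bulk}
\int\varphi\,d\pi_0\le\frac{v(\ell)}y+3\eta\ell+4yx\ell+8y\eps.
\end{equation}
We insert $z\le\varphi(z)+(z-y)^+$ into \eqref{eq:mean}, use \eqref{eq:tail} and \eqref{eq:bulk}, and multiply by $\beta/\ell$. This yields
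\[
\beta\xi\le8\beta^2\frac{v(\ell)}\ell+3\beta\eta+\frac x2+\frac\eps\ell+\frac x\kappa+\frac{e^{1-\kappa/8}}{\kappa\ell}.
\]
Since $\kappa\ge2$, the two entropy terms add up to at most $x$, and the proof is complete.
\end{proof}

Our last lemma shows that an almost quadratic bound on $g$ forces a linear variance.

\begin{lemma}\label{lem:variance}
Assume that $g(\beta)\le C_g\beta^{1/r}$ on $(0,\bar\beta]$, where $1/2\le r<1/2+a/3$. Then $\sigma^2\le C$ and
\[
0\le\sigma^2-\frac{v(\ell)}\ell\le C\ell^{3r-3/2-a}\log(e\ell),\qquad\ell\ge1,
\]
where $C$ depends only on $C_g$, $\bar\beta$, $r$, $a$ and $C_0$.
\end{lemma}

\begin{proof}
The hypothesis implies
\begin{equation}\label{eq:expmom}
\E\big[\exp\big(\bar\beta t^{-r}|\Ht(A)|\big)\big]\le C,\qquad t\ge1,\quad|A|\le2t.
\end{equation}
Fix $\ell\ge1$, and set $Z:=\Ht((-\ell,0])$ and $c(\ell):=\E[Z\Ht((0,\ell])]$. Let $Q_\pm$ have densities proportional to $\ell^r+Z^\pm$. These densities are monotone, depend only on the past at time $0$, and are bounded in $L^2(P)$ by \eqref{eq:expmom}. The set functions $M_\pm(A):=|\E_{Q_\pm}[\Ht(A)]|$ are measures, and
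\[
c(\ell)\le C\ell^r\big(M_+((0,\ell])+M_-((0,\ell])\big).
\]
We fix one sign and drop it from the notation. By the Cauchy--Schwarz inequality, $M(I)\le Ct^r$ for every interval $I$ of length $t\ge1$.

Let $\tau$ be uniform on $(0,t]$ and independent of a monotone coupling $(Y,Y')$ of $Q$ and $P$. By \eqref{eq:shift}, the past of this coupling seen from $\tau$ is a $Ct^{r-1}$-pair. Under $Q$ the process follows the Hawkes dynamics after time $0$. Hence Lemma~\ref{lem:memory}(i), with $\delta=0$, shows that the laws of $\Ht((\tau,\tau+2t])$ under $Q$ and under $P$ are within $Ct^{r-1/2-a}$ in total variation. Both laws have exponential tails on the scale $t^r$, by \eqref{eq:expmom} and the Cauchy--Schwarz inequality. Truncating at a large multiple of $t^r\log(et)$, we get
\[
M((t,2t])\le\big|\E_Q\big[\Ht((\tau,\tau+2t])\big]\big|\le Ct^{2r-1/2-a}\log(et).
\]
The exponent is positive. Summing over dyadic $t\le\ell$ and adding $M((0,1])\le C$ gives $c(\ell)\le C\ell^{3r-1/2-a}\log(e\ell)$. Finally $v(2\ell)=2v(\ell)+2c(\ell)$, so
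\[
\sigma^2-\frac{v(\ell)}\ell=\sum_{k\ge0}\frac{c(2^k\ell)}{2^k\ell}.
\]
Both claims follow, because $3r-3/2-a<0$ and $v(1)\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:criterion}}

The implications (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (iv) are immediate. In Steps 1--4 we assume (i), with $c_0$ chosen in Step~2. In particular $m$ is continuous at $\mu_0$. We take $\bar\mu=\mu_0^++1$ and consider only $\mu\le\bar\mu$.

Write $\chi(\beta):=g(\beta)/\beta$. This function is nondecreasing and bounded by $\bar\rho$ on $(0,\bar\beta]$, and \eqref{eq:sets} reads
\begin{equation}\label{eq:chi}
\chi(\beta/2)\le\tfrac14\chi(\beta)+4p(\beta)/\beta.
\end{equation}
Suppose that $\kappa\ge2$, $\kappa\beta\le\bar\beta$ and $\chi(\kappa\beta)\le\rho$, and set $\ell:=1/(\kappa\beta\rho)$. Then $\E[\cosh(\kappa\beta\Ht((0,\ell]))]\le e$, so $v(\ell)\le4/(\kappa\beta)^2$. Also $2e^{-\kappa/8}\le70/\kappa^2$. Lemma~\ref{lem:renorm} therefore gives
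\begin{equation}\label{eq:recursion}
\frac{p(\beta)}\beta\le\frac{102\rho}\kappa+\kappa\rho\eps+3\eta\qquad\text{whenever }\mathcal M(2\rho,\ell;\eps,\eta)\text{ holds.}
\end{equation}

\emph{Step 1: starting the iteration.} We claim that for each $\rho_*>0$ there are $\beta_*\in(0,\bar\beta]$ and a neighborhood $U$ of $\mu_0$ on which $\chi(\beta_*)\le\rho_*$.

Take $\rho=\bar\rho$. Choose $\kappa$ large, and then $\eps$ and $\eta$ small, so that the right-hand side of \eqref{eq:recursion} is at most $\rho_*/8$. By Lemma~\ref{lem:memory}(ii), there is $U$ such that $p(\beta)/\beta\le\rho_*/8$ on $U$ for all small $\beta$. Iterating \eqref{eq:chi} gives $\chi(2^{-n}\beta)\le4^{-n}\bar\rho+2\rho_*/3$, which proves the claim.

\emph{Step 2: an almost quadratic bound.} Let $r:=1/2+a/4$ and $s:=1/r-1\in(0,1)$. Fix $\kappa=2^J$ with $102\kappa^{s-1}\le1/32$, and set
\[
C_1:=128C_0\kappa^3,\qquad c_0:=\frac1{384C_1},\qquad\rho_k:=2^{-sk}\rho_0,\qquad\delta_k:=(C_1\rho_k)^{1/b}.
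\]
By (i), we can take $\rho_0>0$ so small that $\omega_{\mu_0}(\delta)\le c_0\delta^b$ for all $\delta\le2\delta_0$. Step~1 provides $\beta_0$ and $U$ with $\chi(\beta_0)\le\rho_J$ on $U$. Let $\beta_k:=2^{-k}\beta_0$.

Since $r<1/2+a$, we have $s>(1+s)b/2$. Hence there is $k_1$ such that $C_1\rho_k(\beta_k\rho_k)^{-b/2}\le1$ for all $k\ge k_1$. Shrink $U$ so that $|\mu-\mu_0|\le\delta_{k_1}$ on $U$. Then, for each $\mu\in U$ and each $k\ge0$, there is $\delta\ge0$ with
\begin{equation}\label{eq:choice}
C_1\rho_k\min\big((\beta_k\rho_k)^{-1},\delta^{-2}\big)^{b/2}\le1\quad\text{and}\quad\omega_\mu(\delta)\le\frac{\rho_k}{192}.
\end{equation}
For $k\ge k_1$ take $\delta=0$. For $k<k_1$ take $\delta=\delta_k$, and note that $\omega_\mu(\delta_k)\le\omega_{\mu_0}(2\delta_k)\le2c_0C_1\rho_k$. Thus (i) is used at finitely many scales only, which is why the conclusion extends to nearby baselines.

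We prove by induction that $\chi(\beta_k)\le\rho_k$ on $U$. This holds for $k\le J$ by monotonicity. Assume it up to some $k\ge J$. We apply \eqref{eq:recursion} with $\beta=\beta_k$ and $\rho=\rho_{k-J}=\kappa^s\rho_k$, so that $\ell\le1/(\beta_k\rho_k)$. Lemma~\ref{lem:memory}(i) and \eqref{eq:choice} give
\[
\frac{p(\beta_k)}{\beta_k}\le\frac{\rho_k}{32}+2C_0\kappa^3\rho_k^2\min(\ell,\delta^{-2})^{b/2}+3\omega_\mu(\delta)\le\frac{\rho_k}{32}+\frac{\rho_k}{64}+\frac{\rho_k}{64}=\frac{\rho_k}{16}.
\]
By \eqref{eq:chi}, $\chi(\beta_{k+1})\le\rho_k/2\le\rho_{k+1}$, which completes the induction. Consequently $g(\beta)\le C_g\beta^{1/r}$ on $(0,\bar\beta]$, uniformly on $U$. By Lemma~\ref{lem:variance}, there is $C_2>0$ such that
\begin{equation}\label{eq:linear}
v(\ell)\le C_2\ell,\qquad\ell>0,\quad\mu\in U.
\end{equation}

\emph{Step 3: proof of (iii).} Let $\varsigma:=(3/2+a)/r-1=2+a/(2+a)$. For small $\beta$, put
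\[
\beta':=\beta^{2/\varsigma},\qquad\kappa:=\beta'/\beta,\qquad\ell:=C_g^{-1}(\beta')^{-1/r}.
\]
Apply Lemma~\ref{lem:renorm}, together with Lemma~\ref{lem:memory}(i) for $\delta=0$. Then $\eta=0$ and
\[
\eps/\ell=2C_0\ell^{-3/2-a}/\beta'=C(\beta')^\varsigma=C\beta^2.
\]
As $\kappa$ is a negative power of $\beta$, we also have $e^{-\kappa/8}/\ell\le C\beta^2$. With \eqref{eq:linear}, this gives $p(\beta)\le C\beta^2$ for small $\beta$, hence on $(0,\bar\beta]$. By \eqref{eq:sets},
\[
\frac{g(\beta/2)}{(\beta/2)^2}\le8C+\frac12\,\frac{g(\beta)}{\beta^2}.
\]
Since $g(\beta)/\beta^2\le2\bar\rho/\bar\beta$ on $[\bar\beta/2,\bar\beta]$, this ratio is bounded on $(0,\bar\beta]$. This is \eqref{eq:gaussian}, uniformly on $U$.

\emph{Step 4: proof of (ii).} Let $\mu<\mu'$ in $U$ with $\rho:=m(\mu')-m(\mu)>0$, and take $\ell:=16C_2/\rho^2$. By \eqref{eq:linear}, each of $H^\mu_\ell$ and $H^{\mu'}_\ell$ deviates from its mean by $\rho\ell/2$ or more with probability at most $1/4$. Their total variation distance is thus at least $1/2$. On the other hand, an independent copy of the past of $(H^{\mu'},H^\mu)$ is a $\rho$-pair at $\mu$. Lemmas~\ref{lem:hellinger} and \ref{lem:memory}(i) give
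\[
\frac12\le L_h(\mu'-\mu)\sqrt\ell+C_0\rho\ell^{b/2}\le C\frac{\mu'-\mu}\rho+C\rho^{2a}.
\]
By continuity of $m$ at $\mu_0$, we can shrink $U$ so that the last term is at most $1/4$. Then $\rho\le4C(\mu'-\mu)$.

\emph{Step 5: the converse.} Assume (iv) and $h(\mu_0)>0$, and take $\mu=\mu_0$. For $\delta\in(0,1)$, let $Q_\pm$ be the law that agrees with $P$ up to time $0$ and then follows the dynamics with baseline $\mu_0\pm2\delta$. On any configuration, its intensity $\lambda'$ satisfies $|\sqrt{\lambda'_t}-\sqrt{\lambda_t}|\le2L_h\delta$, and $\lambda_t\ge h(\mu_0)$. The entropy of $Q_\pm$ relative to $P$ on $(-\infty,T]$ is therefore
\[
\E_{Q_\pm}\left[\int_0^T\Big(\lambda_t'\log\frac{\lambda_t'}{\lambda_t}-\lambda_t'+\lambda_t\Big)dt\right]\le\E_{Q_\pm}\left[\int_0^T\frac{(\lambda'_t-\lambda_t)^2}{\lambda_t}dt\right]\le C\delta^2T.
\]
We apply Lemma~\ref{lem:overtake} conditionally on the past. With the ergodic theorem, it gives $\liminf H_T/T\ge m(\mu_0+\delta)$ under $Q_+$, and $\limsup H_T/T\le m(\mu_0-\delta)$ under $Q_-$. These bounds pass to expectations, by Fatou's lemma in the first case and by uniform integrability in the second, since $Q_-$ is stochastically smaller than $P$. Now \eqref{eq:entropy} and (iv) yield $\omega_{\mu_0}(\delta)\le C(\delta^2+\beta^q)/\beta$ for small $\beta>0$. Choosing $\beta=\delta^{2/q}$ gives $\omega_{\mu_0}(\delta)\le C\delta^{2-2/q}=o(\delta^{1-2a})$, which implies (i). \hfill$\Box$

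\subsection{Proof of Theorem~\ref{th:size}}

The set $\mathcal C$ is closed by definition. By Theorem~\ref{th:criterion}, each $\mu\in\mathcal C$ admits arbitrarily small $\delta$ with $\omega_\mu(\delta)\ge c_0\delta^b/2$. Fix $n\ge1$ and $\eps\in(0,1)$. The Vitali covering lemma provides disjoint intervals $[\mu_i-\delta_i,\mu_i+\delta_i]$ of this kind, with $|\mu_i|\le n$ and $\delta_i\le\eps$, whose fivefold enlargements cover $\mathcal C\cap[-n,n]$. Since $m$ is nondecreasing,
\[
\sum_i(10\delta_i)^b\le\frac{20}{c_0}\sum_i\omega_{\mu_i}(\delta_i)\le\frac{20}{c_0}\big(m(n+1)-m(-n-1)\big).
\]
The bound does not depend on $\eps$, which proves the claim. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:clt}}

By Theorem~\ref{th:criterion}, Lemma~\ref{lem:variance} and \eqref{eq:expmom} apply with $r=1/2$. Thus $\sigma^2<\infty$, $v(\ell)\le\sigma^2\ell$ for all $\ell>0$, and
\begin{equation}\label{eq:varrate}
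\sigma^2\ell-v(\ell)\le C\ell^{1-a}\log(e\ell),\qquad\ell\ge1.
\end{equation}

$(i)$ Let $Y$ be any stationary Hawkes process with baseline $\mu$. Realize its future as $K^{\mu+\Phi_0Y}$, with a past independent of $N$. By Lemma~\ref{lem:overtake}, it eventually lies between $H^{\mu-\delta}$ and $H^{\mu+\delta}$, as does $H$. Hence
\[
\limsup_{t\to\infty}\P\big(Y\ne H\text{ on }(t,t+T]\big)\le T\omega_\mu(\delta).
\]
Letting $\delta\to0$ and using stationarity, we see that $Y$ and $H$ have the same law.

Since $H_\ell$ is integer-valued, $v(\ell)\ge m\ell-m^2\ell^2$, and letting $\ell\to0$ gives $\sigma^2\ge m>0$. The Newman--Wright theorem \cite{NW} states that a stationary associated sequence satisfies the invariance principle when the sum of its covariances is finite and positive. We apply it to $(H((k,k+1]))_k$. The interpolation error is negligible because $\E[H_1^2]<\infty$.

\medskip

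$(ii)$ We follow the argument of \cite[Theorem~3.1 and Lemma~4.1]{KPR}, and replace the linear estimates on the Malliavin derivative by the variance bound. Denote the normalized variable by $F$, so that
\[
F=\frac1{\sqrt T}\int x\1_{\{0<t\le T,\ \theta\le\lambda_t\}}\widetilde N(dt,d\theta,dx).
\]
An atom added at $(t,\theta,x)$ with $\theta>\lambda_t$ has no effect. If $\theta\le\lambda_t$, it changes the later intensity into some $\lambda^t_s\ge\lambda_s$, which does not depend on $(\theta,x)$. In that case, for $0<t\le T$, we have $D_{(t,\theta,x)}F=(x+R_t)/\sqrt T$, where
\[
R_t:=\int y\1_{\{t<s\le T,\ \lambda_s<\theta\le\lambda^t_s\}}\widetilde N(ds,d\theta,dy).
\]
The integrability needed below follows by domination by linear Hawkes processes.

Let $f\in\mathcal F_\gamma$, see the appendix. An atom added at a time $s>t$ with $\theta>\lambda_s$ changes neither $\lambda_t$ nor $F$. Hence $\E[\lambda_tf'(F)R_t]=0$ by \eqref{eq:IBP}. Using \eqref{eq:IBP} again,
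\[
\E[Ff(F)]=\frac1{\sqrt T}\int_0^T\!\!\int_\R x\,\E\left[\lambda_t\Big(f\Big(F+\frac{x+R_t}{\sqrt T}\Big)-f(F)\Big)\right]\nu(dx)dt.
\]
Taylor's formula then gives
\begin{equation}\label{eq:malliavin}
\big|\E[\gamma^2f'(F)-Ff(F)]\big|\le\frac CT\,\E\left[\Big|\int_0^T\lambda_tdt-mT\Big|\right]+\frac C{T^{3/2}}\int_0^T\E[\lambda_t(1+R_t^2)]dt.
\end{equation}
Let $M_T:=H_T-\int_0^T\lambda_tdt$, so that $\E[M_T^2]=mT$. The first expectation on the right of \eqref{eq:malliavin} is at most $(\sigma+\sqrt m)\sqrt T$. For the second term, the It\^o isometry gives
\[
\E[\lambda_tR_t^2]=\E[X_1^2]\,\E\left[\lambda_t\int_t^T(\lambda_s^t-\lambda_s)ds\right].
\]
Applying \eqref{eq:IBP} to $H_T$, we find
\[
\int_0^T\E\left[\lambda_t\Big(1+\int_t^T(\lambda^t_s-\lambda_s)ds\Big)\right]dt=\E[H_TM_T]\le\sqrt{v(T)mT}\le\sigma\sqrt m\,T.
\]
Thus \eqref{eq:malliavin} is at most $C/\sqrt T$, and we conclude by \eqref{eq:Stein}.

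\medskip

$(iii)$ We first treat $W:=\Ht((0,T])/\sqrt T$. As in \cite{GW}, we combine Stein's method with \eqref{eq:Newman}, but we do so on all dyadic scales. Bisect $(0,T]$ repeatedly until the pieces have length in $[1,2)$. For each interval $I$ arising in this way, and for $f\in\mathcal F_\sigma$, set $W_I:=\Ht(I)/\sqrt T$, $W^I:=W-W_I$ and
\[
e_I:=\E\big[W_I(f(W)-f(W^I))\big]-\E[W_I^2]\,\E[f'(W)].
\]
Let $\ell=|I|$. Expanding $v(n\ell)/n$ and letting $n\to\infty$ shows that the covariances of $H(I)$ with the counts $H(I+j\ell)$, $j\ne0$, add up to $\sigma^2\ell-v(\ell)$. All covariances being nonnegative, \eqref{eq:varrate} yields
\begin{equation}\label{eq:cov}
\Cov(W_I,W^I)\le C\ell^{1-a}T^{-1}\log T.
\end{equation}
If $I$ is split into halves $J$ and $J'$, then $e_I-e_J-e_{J'}=\Xi(J,J')+\Xi(J',J)$, where
\begin{align*}
\Xi(J,J')&:=\E\big[W_J(f(W^I+W_{J'})-f(W^I))\big]-\E[W_JW_{J'}]\,\E[f'(W)]\\
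&\phantom{:}=\Cov\big(W_J,G(W_{J'},W^I)\big)+\Cov\big(W_JW_{J'},f'(W^I)\big)\\
&\qquad+\E[W_JW_{J'}]\,\E[f'(W^I)-f'(W)],
\end{align*}
with $G(x,w):=f(w+x)-f(w)-xf'(w)$.

In the two covariances, truncate $W_J$ and $W_{J'}$ at the levels $\pm B$, where $B$ is a large multiple of $\sqrt{\ell/T}\log T$. By \eqref{eq:expmom} the error is $O(T^{-2})$. For $|x|,|x'|\le B$, the functions $G(x,w)$ and $xx'$ are $CB$-Lipschitz in each variable. We can thus bound both covariances by \eqref{eq:Newman} and by \eqref{eq:cov}, applied to $J$ and $I$. The last term of $\Xi(J,J')$ is at most $C\sqrt{\ell/T}\Cov(W_J,W_{J'})$ in absolute value. Altogether,
\[
|e_I-e_J-e_{J'}|\le C\ell^{3/2-a}T^{-3/2}\log^2T.
\]
If $|I|\in[1,2)$, Taylor's formula gives $e_I=\Cov(W_I^2,f'(W^I))+O(T^{-3/2})$, and the same truncation gives $|e_I|\le CT^{-3/2}\log^2T$. There are $T/\ell$ intervals of length $\ell$. Summing over the dyadic values of $\ell$, we obtain
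\[
\big|\E[Wf(W)]-\E[W^2]\E[f'(W)]\big|=|e_{(0,T]}|\le C\frac{\log^2T}{\sqrt T}\sum_\ell\ell^{1/2-a}\le C\frac{\log^2T}{T^a}.
\]
Together with \eqref{eq:varrate} and \eqref{eq:Stein}, this shows that $d_W(W,\mathcal N(0,\sigma^2))\le CT^{-a}\log^2T$.

Finally, the variable in (iii) equals $\E[X_1]W+T^{-1/2}\sum_{i\le H_T}(X_i-\E[X_1])$. Let $Z$ be an independent standard Gaussian variable. Conditioning on $H$ and using \eqref{eq:iid}, we may replace the sum by $\sqrt{H_T\Var(X_1)}\,Z$ at a cost $C/\sqrt T$ in $d_W$. Since $\E[|\sqrt{H_T}-\sqrt{mT}|]\le\sigma/\sqrt m$, we may then replace $H_T$ by $mT$ in this term at a cost of the same order. The result follows. \hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:example}}

We use a multiscale construction of the kind familiar in long range percolation. Define
\[
n_j:=2^{j+9},\qquad\ell_0=k_0:=1,\qquad\ell_{j+1}:=3n_j\ell_j,\qquad k_{j+1}:=n_jk_j/4,\qquad\delta_j:=\ell_j^{-1/2}.
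\]
Then $k_j=12^{-j}\ell_j=\ell_j^{1-o(1)}$ and $\ell_{j+2}=\ell_j^{1+o(1)}$. Since $a<1/2$, we can take $c_\phi$ so large that
\begin{equation}\label{eq:sustain}
k_j\phi(\ell_{j+2})\ge\delta_j,\qquad j\ge0.
\end{equation}
The \emph{cascade} of a time $t$ consists of the point $t$ and of the process driven by $N$ after $t$ with input $\phi$. By \eqref{eq:comparison}, a process with nonnegative input contains the cascade of each of its points. Let $q_j$ be the probability that the cascade of $0$ has at least $k_j$ points in $[0,\ell_j]$. Thus $q_0=1$.

Call an interval of length $2\ell_j$ \emph{$j$-good} if its first half contains an atom with $\theta\le1/\ell_j$, and the cascade of the first such atom has at least $k_j$ points within time $\ell_j$. This has probability $(1-e^{-1})q_j$, independently over disjoint intervals. A process whose input is at least $\delta_j$ on a $j$-good interval has at least $k_j$ points there.

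Suppose that $q_j\ge1/2$, so that an interval is $j$-good with probability at least $0.3$. If the cascade of $0$ has $k_j$ points by time $\ell_j$, then by \eqref{eq:sustain} its input is at least $\delta_j$ on $(\ell_j,\ell_{j+1}]$. This interval contains $n_j$ disjoint intervals of length $2\ell_j$. By Chebyshev's inequality, at least a quarter of them are $j$-good with probability at least $1-100/n_j$. Hence $q_{j+1}\ge q_j-100/n_j$. As $\sum_j100/n_j<1/2$, induction gives $q_j\ge1/2$ for all $j$.

Now let $d_j:=\E[K^{\delta_j}_{\ell_{j+1}}]/\ell_{j+1}$, where the input is the constant $\delta_j$. We have $d_0>0$ and $m(\delta_j)\ge d_j$. Divide $(0,\infty)$ into consecutive intervals of length $2\ell_{j+1}$, and let $\tau$ be the right endpoint of the first $(j+1)$-good one. This is a stopping time with $\E[\tau]\le7\ell_{j+1}$. By \eqref{eq:sustain}, the points of $K^{\delta_{j+1}}$ up to time $\tau$ provide an input of at least $\delta_j$ on $(\tau,\ell_{j+2}]$. Cutting this interval into blocks of length $\ell_{j+1}$ and using \eqref{eq:comparison} on each block gives
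\[
d_{j+1}\ge d_j\big(1-7\ell_{j+1}/\ell_{j+2}\big).
\]
The ratios $\ell_{j+1}/\ell_{j+2}$ are summable, so $m(0+)\ge\inf_jd_j>0$. On the other hand $m(0)=0$, because $h(0)=0$.

By dominated convergence, the decreasing limit $Y$ of $H^\delta$ as $\delta\downarrow0$ is a stationary Hawkes process with baseline $0$ and rate $m(0+)$. It is dominated by a Poisson process of rate $1$, so $\E[(\Phi_0Y(u))^2]\le C(1+u)^{-2a}$. By Jensen's inequality,
\[
\P(Y_T=0)=\E\Big[e^{-\int_0^Th(\Phi_0Y(u))du}\Big]\ge\exp\big(-CT^{1-2a}\big),
\]
which completes the proof. \hfill$\Box$

\appendix

\section{Elements of Stein's method}

The distance $d_W(F,G)$ is the supremum of $|\E[u(F)]-\E[u(G)]|$ over all $1$-Lipschitz functions $u$. For $\gamma>0$, let $\mathcal F_\gamma$ be the set of differentiable functions $f$ with $\|f'\|_\infty\le1/\gamma$ and $\Lip(f')\le2/\gamma^2$. For each $1$-Lipschitz $u$, the Stein equation
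\[
\gamma^2f'(x)-xf(x)=u(x)-\E[u(\mathcal N(0,\gamma^2))]
\]
has a solution in $\mathcal F_\gamma$, see \cite[Chapter~2]{CGS}. Consequently,
\begin{equation}\label{eq:Stein}
d_W(F,\mathcal N(0,\gamma^2))\le\sup_{f\in\mathcal F_\gamma}\big|\E[\gamma^2f'(F)-Ff(F)]\big|.
\end{equation}
We also use the Wasserstein form of the Berry--Esseen theorem \cite[Chapter~4]{CGS}. For i.i.d.\ variables with a finite third moment, it states that
\begin{equation}\label{eq:iid}
\sup_{n\ge0}\,d_W\left(\sum_{i=1}^n(X_i-\E[X_1]),\,\mathcal N(0,n\Var(X_1))\right)<\infty.
\end{equation}

\end{document}
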